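\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\mzv}{\boldsymbol{\zeta}}
\newcommand{\dlog}{d\log}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\per}{\operatorname{ev}}

\title{Formal weights and the denominators of period integrals\\ on genus zero moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Francis Brown, a convergent integral over the standard cell of \(M_{0,n}\) is a rational linear combination of multiple zeta values. We bound the denominators of the coefficients, for every \(n\) and every integrand defined over the integers. In weight \(k\) they divide a product of \(n-3-k\) numbers \(\lcm(1,\dots,\mu)\), with the \(\mu\)'s read off from the poles of the integrand along certain boundary divisors. A further factor \(p\) is saved, for \(p\) in a suitable range, whenever the integrand is exact modulo \(p\). The bound is optimal for polynomial integrands and contains the denominators of Ap\'ery's proofs. We obtain it by reducing the integrand to a lattice of formal weights, that is, of convergent logarithmic forms modulo Stokes' relation.
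\end{abstract}

\section*{Introduction}
Let \(\mzv_k\subset\R\) be the \(\Z\)-module spanned by the multiple zeta values (for short, MZVs)
\[
\zeta(k_1,\dots,k_r)=\sum_{0<n_1<\dots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}
\]
of weight \(k_1+\dots+k_r=k\), with \(\mzv_0=\Z\) and \(\mzv_1=0\). Put \(\ell=n-3\), \(t_0=0\), \(t_{\ell+1}=1\), and consider a convergent integral
\begin{equation}\label{integral}
\int_{0<t_1<\dots<t_\ell<1}\omega,\qquad
\omega=\frac{P(t_1,\dots,t_\ell)}{\prod_{i<j}(t_j-t_i)^{b_{ij}}}\,dt_1\cdots dt_\ell,\qquad P\in\Z[t_1,\dots,t_\ell].
\end{equation}
This is a period of the moduli space \(M_{0,n}\). Brown proved in \cite{Brown09}, as conjectured by Goncharov and Manin \cite{GM04}, that it is a rational linear combination of MZVs of weight at most \(\ell\). He later showed that many of the linear forms used in irrationality proofs are integrals of this kind, and produced large new families of them, the cellular integrals \cite{Brown16}. To be of use in such a proof a linear form must come with a bound on its denominators, and Brown's theorem does not state one.

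Bounds are known for particular families. Write \(d_m=\lcm(1,\dots,m)\) and \(d_0=1\). Beukers' integrals for \(\zeta(2)\) and \(\zeta(3)\) have denominators \(d_N^2\) and \(d_N^3\) \cite{Beukers79}. Rhin and Viola treated multi-parameter families on \(M_{0,5}\) and \(M_{0,6}\). They found products of \(d_m\)'s indexed by successive maxima, and removed further primes by means of a group of hypergeometric transformations \cite{RV96,RV01}. Vasilyev's conjecture, that his \(\ell\)-fold integrals have denominator \(d_N^\ell\), was proved by Krattenthaler and Rivoal \cite{KR07} after work of Zudilin \cite{Zudilin03}. These proofs rest on series expansions or recurrences special to the family. Already on \(M_{0,8}\), the denominators in Brown and Zudilin's approximations to \(\zeta(5)\) were found by experiment \cite{BZ22}. We know of no earlier bound that applies to \eqref{integral} in general.

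In this paper we prove one. The boundary divisors of \(\Mb_{0,n}\) are labeled by subsets \(S\) of the marked points. Let \(m_S\) be the amount by which the pole of \(\omega\) along such a divisor exceeds a simple pole. We single out some of the subsets as \emph{essential}, by a condition of \(2\)-connectedness in the graph of poles of \(\omega\). Let \(\mu_1\geq\mu_2\geq\cdots\) be the numbers \(\lfloor m_S/i\rfloor\), for \(S\) essential and \(i\geq1\), in decreasing order. Theorem \ref{main} says that
\[
\int\omega\ \in\ \sum_{k=0}^{\ell}\ \frac{\Phi}{d_{\mu_1}d_{\mu_2}\cdots d_{\mu_{\ell-k}}}\ \mzv_k,
\]
where \(\Phi\) is the product of the primes \(p\leq\mu_\ell\) modulo which \(\omega\) is exact. In particular \(d_m^{\ell-k}\) always suffices in weight \(k\), where \(m=\max m_S\). The restriction to essential sets matters: the integrand for \(\zeta(3)\) has a divisor with \(m_S=2N\), and one would not recover \(d_N^3\) without discarding it. For the symmetric integrals of Brown and Zudilin the theorem gives \(d_{2N}d_N^{4-k}\) in weight \(k\leq4\). In weight two this is the denominator that they observed. In weight zero their experiments suggest slightly more, which we do not prove.

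The starting point is Alm's construction of \emph{formal weights} \cite{Alm14}. He models the periods of Brown's moduli spaces \(M^\delta_{0,n}\) by logarithmic forms without residues along the cell, modulo Stokes' relation and product relations, and describes those forms using the freeness theorem of Salvatore and Tauraso \cite{ST09}. We construct the linear part of this model over \(\Z\). It gives a lattice in each weight, in which it makes sense to speak of denominators with no knowledge of the relations between real MZVs. We then move \(\omega\) into the lattice by lowering its poles one order at a time. A step that divides by an integer also lowers the weight by one, and this is the source of the bound.

Several ingredients are integral versions of known facts. Proposition \ref{cofree} was proved over \(\Q\) by Alm and Petersen \cite{AP17} and by Dupont and Vallette \cite{DV17}; our proof subtracts residues in the manner of Brown and Dupont \cite{BD21}. Proposition \ref{evaluation} is Brown's algorithm \cite{Brown09}, whose integrality for logarithmic forms was exploited by Banks, Panzer and Pym \cite{BPP20}. That pole reduction locally costs a factor \(d_m\) is familiar from point counting \cite{AKR10}, and the complexes \(L_\lambda\) that we use to follow denominators are the gauges of Berthelot and Ogus \cite[\S8]{BO78}.

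\section{Preliminary definitions}
Schemes are over \(\Z\) unless a subscript says otherwise, and cohomology is Zariski hypercohomology. For positive rationals we write \(\lambda\mid\lambda'\) if \(\lambda'/\lambda\) is an integer. The set \(\{1,\dots,n\}\) is written \([n]\).

\begin{definition}
A \emph{coordinate pair} \((X,\partial)\) is an integral noetherian scheme \(X\), smooth of relative dimension \(\ell\) over \(\Z\), together with a reduced divisor \(\partial\) with smooth components. We require that every point has a neighborhood isomorphic to an open subscheme of \(\mathbb{A}^\ell_\Z\), in which \(\partial\) is a union of coordinate hyperplanes. For a divisor \(E\) supported on \(\partial\) we put
\[
C^\bullet(E):=\Omega^\bullet_X(\log\partial)(E).
\]
This is a complex under the de Rham differential. We let \(Z^j(E)\subset C^j(E)\) be the subsheaf of closed forms.
\end{definition}

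The Deligne--Mumford space \(\Mb_{0,n}\) with its boundary is a coordinate pair, with suitable cross-ratios as coordinates.

\begin{lemma}\label{split}
Let \(B=B_1+\dots+B_t\) be a sum of distinct components of \(\partial\), and put \(A=\partial-B\). At every stalk, the following are split exact sequences of complexes of abelian groups:
\begin{gather}
0\to C(E-B)\to C(E)\to\bigoplus_i C(E)|_{B_i}\to\bigoplus_{i<j}C(E)|_{B_i\cap B_j}\to\cdots,\label{resa}\\
0\to C(-B)\to\Omega_X(\log A)\to\bigoplus_i\Omega_{B_i}(\log A)\to\bigoplus_{i<j}\Omega_{B_i\cap B_j}(\log A)\to\cdots.\label{resb}
\end{gather}
In particular they remain exact on closed forms.
\end{lemma}

\begin{proof}
The local ring at a point is a localization of \(\Z[x_1,\dots,x_\ell]\). Only the \(B_i\) through the point matter, and we may assume that \(B_i=\{x_i=0\}\). The substitution \(x_i\mapsto0\) extends to the local ring, because \(x_i\) lies in the maximal ideal. Write a germ of \(C(E)\) as \(x^{-E}\eta\), with \(\eta\) logarithmic, and let \(\rho_i\) apply the substitution to the coefficients of \(\eta\) in the standard logarithmic basis. The \(\rho_i\) are commuting idempotents, and they commute with \(d\). The stalk of \eqref{resa} is
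\[
0\to\bigcap_i\ker\rho_i\to V\to\bigoplus_i\rho_iV\to\bigoplus_{i<j}\rho_i\rho_jV\to\cdots,
\]
where \(V\) is the stalk of \(C(E)\). Decomposing \(V\) into joint eigenspaces shows that this is split exact. For \eqref{resb}, let \(\rho_i\) be pullback along \(x_i\mapsto0\) on the stalk of \(\Omega_X(\log A)\).
\end{proof}

\begin{definition}
Let \(\lambda=(\lambda_0,\dots,\lambda_\ell)\) be a sequence of positive rationals and let \(C\) be a complex of torsion-free abelian sheaves in degrees \(0,\dots,\ell\). Define a subcomplex \(L_\lambda C\subset C\otimes\Q\) by
\[
L_\lambda C^j:=\{x\in\lambda_j^{-1}C^j\mid dx\in\lambda_{j+1}^{-1}C^{j+1}\},\qquad L_\lambda C^\ell:=\lambda_\ell^{-1}C^\ell.
\]
\end{definition}

The functor \(L_\lambda\) is additive and commutes with stalks, so it preserves sequences of complexes that are split exact at every stalk. If \(\lambda_j\mid\lambda'_j\) for all \(j\), then \(L_\lambda C\subset L_{\lambda'}C\).

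\section{Lattices of formal weights}
Fix \(n\geq4\) and write \(\Mb=\Mb_{0,n}\). We use the coordinates \((z_1,\dots,z_n)=(0,t_1,\dots,t_\ell,1,\infty)\) on \(M_{0,n}\). The boundary \(\partial\) has a component \(D_S=D_{[n]\setminus S}\) for each subset with \(2\leq|S|\leq n-2\). Call \(S\) \emph{consecutive} if it is an interval in the cyclic order of \([n]\). Let \(B\) be the sum of the \(D_S\) with \(S\) consecutive, and let \(A=\partial-B\). Brown's moduli space is \(M^\delta=\Mb\setminus A\). The closure \(K\) of the simplex in \eqref{integral} is an associahedron in \(M^\delta(\R)\), with boundary in \(B\). The forms in \eqref{integral} with absolutely convergent integral are exactly the elements of \(\Gamma(M^\delta,\Omega^\ell)\).

The components \(D_c\) of \(B\) correspond to the chords \(c\) of an \(n\)-gon. A set \(T\) of non-crossing chords determines a face \(K_T\) of \(K\) and a stratum \(F_T=\bigcap_{c\in T}D_c\). The stratum is a product of smaller spaces \(\Mb_{0,n'}\), and \(A\) and \(B\) restrict to the corresponding divisors on the factors. We use two facts from \cite[\S2]{Brown09}. For each chord there is a cross-ratio \(u_c\), regular on \(M^\delta\), whose divisor there is \(D_c\). And the maps that forget points send \(M^\delta_{0,n}\) to \(M^\delta_{0,n'}\).

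\subsection{Logarithmic forms}
\begin{lemma}\label{logforms}
Let \(Y\) be \(\Mb\) or an intersection of boundary divisors. The sheaves \(\Omega^j_Y(\log\partial)\) and \(C^j(0)|_Y\) have no higher cohomology, and their global sections are closed. The group \(H^0(\Mb,C^\ell(0))\) is spanned by the forms
\[
\frac{dt_1\cdots dt_\ell}{(t_1-y_1)\cdots(t_\ell-y_\ell)},\qquad y_i\in\Sigma_i:=\{0,t_{i+1},\dots,t_\ell,1\}.
\]
\end{lemma}

\begin{proof}
Let \(f:\Mb_{0,n}\to\Mb_{0,n-1}\) forget \(t_1\), and let \(\mathcal{L}\) be the relative dualizing sheaf twisted by the \(n-1\) sections. Then \(\Omega^j(\log\partial)\) is an extension of \(f^*\Omega^{j-1}(\log\partial)\otimes\mathcal{L}\) by \(f^*\Omega^j(\log\partial)\). We have \(Rf_*\mathcal{O}=\mathcal{O}\), and \(Rf_*\mathcal{L}\) is free in degree zero on the forms \(\dlog(t_1-y)\), \(y\in\Sigma_1\). By induction there is no higher cohomology, and the global sections have a basis of products of forms \(\dlog(t_i-y_i)\). The K\"unneth formula gives the statement for \(\Omega^j_Y(\log\partial)\).

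If \(Y\) lies on \(r\) boundary divisors, choose cross-ratios \(x_1,\dots,x_r\) such that \(x_s\) has order one along the \(s\)th divisor and order zero along the others. The forms \(\dlog x_s\) split the residue sequence \(0\to\Omega^1_Y(\log\partial)\to C^1(0)|_Y\to\mathcal{O}_Y^r\to0\). Hence \(C(0)|_Y\cong\bigwedge(\Z^r)\otimes\Omega_Y(\log\partial)\) as complexes, and the remaining statement follows.
\end{proof}

Put \(\Lambda_T:=H^0(F_T,\Omega^\bullet(\log\partial))\) and \(P_T:=H^0(F_T,\Omega^\bullet(\log A))\). Thus \(P_T\subset\Lambda_T\) consists of the logarithmic forms with no residues along the facets of \(K_T\).

\begin{proposition}\label{cofree}
The sheaves \(\Omega^j_{F_T}(\log A)\) have no higher cohomology.
\end{proposition}

\begin{proof}
By the K\"unneth formula it is enough to treat \(\Mb\). Residues along \(B\) give a resolution of \(\Omega^j(\log A)\) by the sheaves \(\Omega_{F_T}^{j-|T|}(\log\partial)\). By \ref{logforms} we must show that the complex
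\begin{equation}\label{residues}
\Lambda_\emptyset\to\bigoplus_{|T|=1}\Lambda_T\to\bigoplus_{|T|=2}\Lambda_T\to\cdots
\end{equation}
is exact except at its first term.

For each vertex of the tree dual to \(T\), choose one marked point in each branch at that vertex. Forgetting the other points gives a retraction \(f_T:\Mb\to F_T\) that maps \(M^\delta\) into \(F_T\setminus A\). So if \(\beta\in P_T\), then \(f_T^*\beta\) is logarithmic and regular on \(M^\delta\). For \(T'\subset T\), define
\[
e_{T',T}(\beta):=\Bigl(\bigwedge_{c\in T\setminus T'}\dlog u_c\wedge f_T^*\beta\Bigr)\Big|_{F_{T'}}\in\Lambda_{T'}.
\]
Its residue along a chord \(c\) is \(\pm e_{T'\cup c,T}(\beta)\) if \(c\in T\setminus T'\), and is zero otherwise. Moreover \(e_{T,T}(\beta)=\beta\). We claim that
\[
\Lambda_{T'}=\bigoplus_{T\supset T'}e_{T',T}(P_T).
\]
Given \(\gamma\neq0\) on the left, take \(T\) maximal such that the iterated residue \(\beta\) of \(\gamma\) along \(T\setminus T'\) is nonzero. Then \(\beta\in P_T\). Subtracting \(\pm e_{T',T}(\beta)\) kills this residue and changes only residues along subsets of \(T\). Repeating, we see that the summands span. Taking the residue along a maximal \(T\) in a linear relation shows that they are independent. Hence \eqref{residues} is the sum over \(T\) of \(P_T\) tensored with the Koszul complex on the subsets of \(T\), and this is acyclic unless \(T\) is empty.
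\end{proof}

\begin{definition}
The group of \emph{formal weights} of weight \(k\) on \(M_{0,n}\) is
\[
W_k:=\operatorname{Coker}\Bigl(\bigoplus_{\dim K_T=k+1}P_T^k\to\bigoplus_{\dim K_T=k}P^k_T\Bigr),
\]
where a form is sent to the signed sum of its restrictions to the facets. The \emph{lattice of formal weights} \(\overline{W}_k\) is the image of \(W_k\) in \(W_k\otimes\Q\).
\end{definition}

The relations are Stokes' relations, as in \cite{Alm14}. We keep the faces of \(K\) distinct and do not impose the product relations.

\begin{corollary}\label{decomposition}
We have \(W_k=H^{\ell-k}(\Mb,C^k(-B))\) and
\[
H^\ell(\Mb,C(-B))=\bigoplus_{k=0}^\ell W_k.
\]
The inclusion of the summand \(W_k\) factors through \(H^{\ell-k}(\Mb,Z^k(-B))\).
\end{corollary}

\begin{proof}
Use the resolution \eqref{resb}. By \ref{cofree} it can be replaced by its global sections, on which the de Rham differential vanishes by \ref{logforms}. Since \(P_T^k=0\) when \(\dim K_T<k\), the first two statements follow. The third holds because \eqref{resb} is exact on closed forms.
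\end{proof}

After tensoring with \(\Q\), the group \(H^\ell(\Mb,C(-B))\) becomes the relative de Rham cohomology \(H^\ell_{dR}(M^\delta_\Q,B)\) \cite{Deligne71}. So the class of any \(\omega\in\Gamma(M^\delta,\Omega^\ell)\) has a canonical decomposition
\[
[\omega]=\sum_{k=0}^\ell[\omega]_k,\qquad[\omega]_k\in W_k\otimes\Q.
\]
Pairing with the relative cycle \(K\) defines a map \(\per\) to \(\R\). It sends \([\omega]\) to \(\int_K\omega\), and it sends the formal weight of \(\beta\in P^k_T\) to \(\pm\int_{K_T}\beta\).

\subsection{Evaluation of formal weights}
\begin{proposition}\label{evaluation}
\(\per(W_k)\subset\mzv_k\).
\end{proposition}

\begin{proof}
The shuffle product gives \(\mzv_k\mzv_{k'}\subset\mzv_{k+k'}\), and faces are products. It is therefore enough to show that \(\int_K\beta\in\mzv_\ell\) for \(\beta\in P^\ell_\emptyset\).

For a word \(v\) in the alphabet \(\Sigma_i\), let \(I_v(t)\) be the hyperlogarithm on \(0<t<t_{i+1}\). It is defined by \(I_\emptyset=1\) and \(I_{vy}'=I_v/(t-y)\), with \(I_{0^a}=(\log t)^a/a!\) and \(I_v(0^+)=0\) for the other nonempty words. These functions multiply by the shuffle product. Let \(H_i^r\) be the \(\Z\)-span of the functions
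\[
z\cdot I_{v_i}(t_i)\cdots I_{v_\ell}(t_\ell),\qquad z\in\mzv_k,\quad k+|v_i|+\dots+|v_\ell|=r,
\]
so that \(H^r_{\ell+1}=\mzv_r\). Appending a letter shows that if \(h\in H_i^r\) and \(y\in\Sigma_i\), then \(h/(t_i-y)\) has a primitive in \(H_i^{r+1}\), whose expansion in powers of \(\log t_i\) at \(t_i=0\) has no constant term.

Call \(v=y_1\cdots y_r\) \emph{convergent} if it is empty, or if \(y_1\neq0\) and \(y_r\neq t_{i+1}\). We claim that then \(g=I_v(t_{i+1})\) lies in \(H^r_{i+1}\). For \(i=\ell\) it is an MZV up to sign. For \(i<\ell\) we use induction on \(r\) and the formula \cite[Theorem 2.1]{Goncharov01}
\[
dg=\sum_{s=1}^r I_{y_1\cdots\widehat{y_s}\cdots y_r}(t_{i+1})\,\dlog\frac{y_{s+1}-y_s}{y_{s-1}-y_s},\qquad y_0=0,\quad y_{r+1}=t_{i+1},
\]
in which terms \(\dlog0\) are omitted. A word on the right that is not convergent has coefficient \(\dlog1=0\). So \(\partial g/\partial t_{i+1}\) is a sum of terms \(h/(t_{i+1}-y)\), with \(h\in H^{r-1}_{i+1}\) and \(y\in\Sigma_{i+1}\). The constant of integration is the limit of \(g\) as \(t_{i+1}\to0\). Rescaling the path of integration shows that this is an MZV of weight \(r\), up to sign, if all letters are \(0\) or \(t_{i+1}\), and is zero otherwise. This proves the claim.

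Now write \(y=t_{i+1}\). Any word has the form \(0^avy^b\) with \(v\) convergent. The shuffle product of \(0^a\), \(v\) and \(y^b\) contains this word once, and its other terms have a smaller value of \(a+b\). So every hyperlogarithm is an integer combination of products
\[
\frac{(\log t)^a}{a!}\,I_v(t)\,\frac{\log(1-t/y)^b}{b!}
\]
of the same total weight, with \(v\) convergent. By the claim, the constant term at \(t_i=t_{i+1}\) of an element of \(H_i^r\), expanded in powers of \(\log(1-t_i/t_{i+1})\), lies in \(H^r_{i+1}\).

We integrate \(\beta\) over \(t_1,t_2,\dots\) in turn. Suppose that after \(i-1\) integrations the integrand is a sum of terms \(h/\prod_{s\geq i}(t_s-y_s)\), with \(h\in H_i^{i-1}\) and \(y_s\in\Sigma_s\). This holds for \(i=1\) by \ref{logforms}. Take the primitive in \(t_i\) described above. By Fubini's theorem it has finite limits at \(0\) and at \(t_{i+1}\), for almost all values of the other variables, and these limits must equal its constant terms. So the supposition holds for \(i+1\). For \(i=\ell+1\) it is the proposition.
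\end{proof}

\subsection{Formal weights and duality}
The next result shows that denominators on forms of degree \(k\) affect only the formal weights of weight \(k\).

\begin{proposition}\label{lattice}
For any \(\lambda\), the image of \(H^\ell(\Mb,L_\lambda C(-B))\) in \(\bigoplus_kW_k\otimes\Q\) lies in \(\bigoplus_k\lambda_k^{-1}\overline{W}_k\).
\end{proposition}

\begin{proof}
Let \(\gamma\) be a class, with image \(\sum\gamma_j\). Fix \(k\) and put \(i=\ell-k\). It suffices to show that every homomorphism \(W_k\to\Z\) takes a value in \(\lambda_k^{-1}\Z\) on \(\gamma_k\).

The wedge product \(C^k(-B)\otimes C^i(-A)\to C^\ell(-\partial)=\Omega^\ell\) is a perfect pairing of vector bundles. By Serre duality over \(\Z\) \cite{Hartshorne66}, every homomorphism \(W_k\to\Z\) is given by cup product with a class \(\xi\in H^k(\Mb,C^i(-A))\), followed by the trace \(H^\ell(\Mb,\Omega^\ell)\cong\Z\). Resolve \(C^i(-A)\) by \eqref{resa}, with \(E=0\) and with \(A\) in place of \(B\). By \ref{logforms} the terms have no higher cohomology and their global sections are closed. Since the resolution is exact on closed forms, \(\xi\) lifts to \(H^k(\Mb,Z^i(-A))\).

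Multiplication by closed \(i\)-forms is a chain map
\[
L_\lambda C(-B)\otimes Z^i(-A)[-i]\to L_\nu C(-\partial),
\]
where \(\nu_{j+i}=\lambda_j\) for \(0\leq j\leq k\) and the other \(\nu_j\) are arbitrary. We obtain a class \(\gamma\cup\xi\in H^{2\ell}(\Mb,L_\nu C(-\partial))\), with \(\nu_\ell=\lambda_k\). Consider its image in
\[
H^{2\ell}(\Mb_\Q,C(-\partial))\cong H^\ell(\Mb_\Q,\Omega^\ell)\cong\Q,
\]
the top cohomology of \(M_{0,n}\) with compact supports. By \ref{decomposition}, the contribution of \(\gamma_j\) comes from \(H^{\ell-j+k}(\Mb_\Q,Z^{j+i}(-\partial))\). This group vanishes for \(j>k\), since the sheaf is zero. It vanishes for \(j<k\), since \(\Mb_\Q\) has dimension \(\ell\). So the image of \(\gamma\cup\xi\) is \(\pm\langle\gamma_k,\xi\rangle\).

Let \(p\) be a prime, \(\mathfrak{M}\) the \(p\)-adic formal completion of \(\Mb\), and \(\widehat{C}\) the completion of \(C(-\partial)\). The space underlying \(\mathfrak{M}\) is noetherian of dimension \(\ell\), so no abelian sheaf on it has cohomology above degree \(\ell\). Hence the map
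\[
H^\ell(\mathfrak{M},\nu_\ell^{-1}\widehat{C}^\ell)\to H^{2\ell}(\mathfrak{M},L_\nu\widehat{C})
\]
is onto. By the theorem on formal functions its source is \(\nu_\ell^{-1}\Z_p\), and \(H^{2\ell}(\mathfrak{M},\widehat{C}\otimes\Q)=\Q_p\), compatibly with the trace. Pulling \(\gamma\cup\xi\) back to \(\mathfrak{M}\), we find that \(\langle\gamma_k,\xi\rangle\in\lambda_k^{-1}\Z_p\). This holds for all \(p\).
\end{proof}

\section{Denominators of period integrals}
\subsection{Removing poles}
In this subsection \((X,\partial)\) is any coordinate pair.

\begin{lemma}\label{step}
Let \(D\) be a component of \(\partial\) that has multiplicity \(a\geq1\) in \(E\). Suppose that \(\lambda_j\mid\lambda'_j\) for all \(j\) and that \(a\lambda_{j+1}\mid\lambda'_j\) for \(j<\ell\). Then the image of \(H^*(X,L_\lambda C(E))\) in \(H^*(X,L_{\lambda'}C(E))\) is contained in the image of \(H^*(X,L_{\lambda'}C(E-D))\).
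\end{lemma}

\begin{proof}
Put \(Q=C(E)|_D\). By \ref{split} the sequence
\[
0\to L_{\lambda'}C(E-D)\to L_{\lambda'}C(E)\to L_{\lambda'}Q\to0
\]
is exact. It suffices to show that the inclusion \(L_\lambda Q\to L_{\lambda'}Q\) is homotopic to zero.

Let \(x\) be a local coordinate that defines \(D\), and let \(h\) be contraction with \(x\,\partial/\partial x\). On \(Q\) this operator is independent of the coordinates, since on one-forms it is the residue along \(D\). Cartan's formula gives \(dh+hd=-a\) on \(Q\). If \(q\in L_\lambda Q^{j+1}\), then
\[
\tfrac1ahq\in(a\lambda_{j+1})^{-1}Q^j,\qquad
d\bigl(\tfrac1ahq\bigr)=-q-\tfrac1ah\,dq\in\lambda_{j+1}^{-1}Q^{j+1}+(a\lambda_{j+2})^{-1}Q^{j+1},
\]
the last term being absent if \(j+1=\ell\). Therefore \(-h/a\) maps \(L_\lambda Q\) to \(L_{\lambda'}Q\), and it is the required homotopy.
\end{proof}

\begin{definition}\label{delta}
Given a finite family of integers \(m_D\geq0\), arrange the numbers \(\lfloor m_D/i\rfloor\), for all \(D\) and all \(i\geq1\), with repetitions, as \(\mu_1\geq\mu_2\geq\cdots\). (For the empty family all \(\mu_r\) are zero.) Put
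\[
\Delta_0:=1,\qquad\Delta_r:=d_{\mu_1}\cdots d_{\mu_r}.
\]
\end{definition}

Form a list by writing down \(1,2,\dots,m_D\) for each \(D\). Then \(\Delta_r\) is the least common multiple of the products of at most \(r\) entries of the list, taken from distinct places. Indeed, both numbers have \(p\)-adic valuation
\[
\sum_{s\geq1}\min\Bigl(r,\ \sum_D\lfloor m_D/p^s\rfloor\Bigr).
\]
We say that a top form is \emph{exact modulo \(p\)} if its reduction is the differential of a rational form on \(X_{\mathbb{F}_p}\).

\begin{proposition}\label{reduction}
Write \(\partial=A_X+B_X\), and let \(E=\sum m_DD\) be an effective divisor supported on \(A_X\). Let \(\omega\) be a global section of \(C^\ell(E-B_X)\). Then the class of \(\omega\) in \(H^\ell(X,C(E-B_X)\otimes\Q)\) is the image of a class in
\[
H^\ell(X,L_\lambda C(-B_X)),\qquad\lambda_j=\Delta_{\ell-j}.
\]
If \(p\leq\mu_\ell\) is a prime and \(\omega\) is exact modulo \(p\), then the same holds with \(\lambda_j=\Delta_{\ell-j}/p\).
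\end{proposition}

\begin{proof}
Put \(C=C(E-B_X)\). Start with \(\lambda=(1,\dots,1)\), so that \(L_\lambda C=C\). Apply \ref{step} repeatedly, with \(\lambda'_j=\lcm(\lambda_j,a\lambda_{j+1})\) and \(\lambda'_\ell=\lambda_\ell\), until \(E\) has been removed. The multiplicities \(a\) run once through the list described above. At the end, \(\lambda_j\) is the least common multiple of the products of at most \(\ell-j\) of them, which is \(\Delta_{\ell-j}\).

Suppose that \(\omega\) is exact modulo \(p\). We first show that it is a section of \(pC^\ell+dC^{\ell-1}\). This needs checking only at points of characteristic \(p\). In local coordinates the reduction of \(\omega\) can be written as a finite sum
\[
g^{-p}\sum_ac_a\,x^a\,\dlog x_1\wedge\dots\wedge\dlog x_\ell,\qquad c_a\in\mathbb{F}_p,
\]
where \(g\) is a unit and every term is a section of \(C^\ell/p\). The Cartier operator kills exact forms, so \(c_a=0\) for \(a\in p\Z^\ell\). In any other term some \(a_i\) is prime to \(p\). That term is the differential of \(\pm a_i^{-1}c_ag^{-p}x^a\bigwedge_{s\neq i}\dlog x_s\), which is a section of \(C^{\ell-1}/p\).

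Thus \(\omega\) defines a class in the cohomology of the subcomplex
\[
N=\bigl(C^0\to\dots\to C^{\ell-1}\to pC^\ell+dC^{\ell-1}\bigr).
\]
For \(\lambda=(1,\dots,1,1/p)\) we have \(L_\lambda C\subset N\). The quotient has two terms, and \(d\) is an isomorphism between them. So we may start the reduction from this \(\lambda\). It ends with \(\lambda_\ell=1/p\) and with \(\lambda_{\ell-r}\) dividing \(\lcm(\Delta_r/p,\Delta_{r-1})\) for \(r\geq1\). As \(p\leq\mu_\ell\leq\mu_r\), this last number is \(\Delta_r/p\).
\end{proof}

\subsection{Smaller compactifications}
Applied to \(\Mb\) itself, \ref{reduction} would involve every divisor along which \(\omega\) has a pole. We do better by contracting as many of them as we can.

\begin{definition}
A \emph{weighting} is a tuple of rationals \(0<w_i<1\), \(i\in[n]\), with sum \(2\), such that no subset has sum \(1\). A subset is \emph{light} if its sum is less than \(1\).

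Let \(G\) be a graph on \([n]\) that contains the \(n\) consecutive pairs as edges. A subset \(S\) with \(|S|\geq2\) is \emph{irreducible} if the induced graph \(G[S]\) is connected and has no cut vertex. In particular, edges are irreducible. A subset is \emph{essential} if it is light, irreducible and not consecutive.
\end{definition}

The maximal irreducible subsets of a graph are called its blocks. Note that each boundary divisor of \(\Mb\) is \(D_T\) for exactly one light \(T\).

\begin{proposition}\label{model}
Given \(G\) and a weighting, there is a coordinate pair \((X,\partial_X)\) and a birational morphism \(\pi:\Mb\to X\), restricting to an open immersion on \(M_{0,n}\), with the following properties.
\begin{enumerate}
\item The components \(D'_S\) of \(\partial_X\) are indexed by the light irreducible sets, and \(D'_S\) defines the same valuation as \(D_S\).
\item Any other prime divisor of \(X\) either meets \(M_{0,n}\), or defines the same valuation as some \(D_{\{i,j\}}\) where \(\{i,j\}\) is not an edge of \(G\).
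\item We have \(\pi^{-1}(\partial_X)\subset\partial\). For \(T\) light, \(\pi(D_T)\subset D_S'\) if and only if \(S\) is a block of \(G[T]\).
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(Y\) be the moduli space of \(n\) points on a projective line, in which a set of points may coincide if and only if it is light. This is Hassett's space for the weights \((1+\varepsilon)w_i\). It is smooth and projective over \(\Z\), and there is a birational reduction morphism \(\Mb\to Y\) \cite{Hassett03}. Let \(J_S\) be the ideal of the locus where the points of \(S\) coincide. The divisor \(D_S\) defines the order of vanishing along this locus. Near a point of \(Y\), fix three distinct marked points at \(0,1,\infty\). Then \(Y\) is open in \(\mathbb{A}^\ell\), and the points of an edge \(e\) can collide only along a hyperplane \(z_e=0\), where \(z_e\) is the difference of their coordinates.

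Let \(X\) be the blow-up of \(Y\) in the product of the \(J_S\), for \(S\) light and irreducible. Let \(\partial_X\) be the locus where the points of some edge of \(G\) coincide. On \(\Mb\), the function \(z_e\) is locally a unit times the product of the equations of those \(D_T\) through the point that have \(T\) light and \(T\supset e\). These sets \(T\) are nested or disjoint. As \(G[S]\) is connected, it has an edge that lies only in those \(T\) which contain \(S\). That edge generates \(J_S\) on \(\Mb\). So \(\pi\) exists by the universal property of the blow-up.

The scheme \(X\) is a wonderful model in the sense of De Concini and Procesi \cite{DP95}. We check that their charts work over \(\Z\). Let \(x\in X\). We define a forest of irreducible sets. Its roots are the blocks of the graph of edges that collide at the image of \(x\) in \(Y\). Given a member \(S\), the ideal \(J_S\) is principal at \(x\). Call an edge of \(S\) \emph{short} if \(z_e\) does not generate it. If all edges of a cycle but one are short, then so is the last, and at least one edge of \(S\) is not short. The children of \(S\) are the blocks of the graph of short edges. They are proper irreducible subsets of \(S\).

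Working from the leaves, choose a spanning tree of each \(G[S]\) that contains the trees of its children. The new edges are not short. Let \(y_S\) be the function \(z_e\) of one of them. Take as coordinates:
\begin{itemize}
\item[-] \(x_S=y_S/y_{S^+}\), where \(S^+\) is the parent of \(S\), and \(x_S=y_S\) for a root;
\item[-] \(z_e/y_S\), for the other new edges \(e\) of each \(S\);
\item[-] linear coordinates on \(Y\) that complete the functions \(z_e\) of all tree edges to a coordinate system.
\end{itemize}
These functions are regular at \(x\). They define a local ring \(R\) of an affine space, birationally dominated by \(\mathcal{O}_{X,x}\). If \(e\) is an edge of \(S\) that is not short, then \(z_e/y_S\) is a polynomial in the coordinates that does not vanish at \(x\). So it is a unit of \(R\). An irreducible set \(S'\) that collides at the image of \(x\) lies in a smallest member \(S\) of the forest. It has an edge that is not short in \(S\), since otherwise it would lie in a child. Hence \(J_{S'}R=y_SR\). All the ideals are thus principal in \(R\), and the universal property gives \(R=\mathcal{O}_{X,x}\).

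In this chart \(\partial_X\) is the union of the hyperplanes \(x_S=0\), and \(x_S=0\) defines the order of vanishing along the locus of \(J_S\). This proves that we have a coordinate pair, and it proves (1). The blow-up is an isomorphism outside \(\partial_X\), which gives (2). At the generic point of \(D_T\), the edges of \(G[T]\) vanish to order one and no other edge vanishes. So the forest at its image consists of the blocks of \(G[T]\), which gives (3).
\end{proof}

\subsection{The bound}
Let \(\omega\in\Gamma(M^\delta,\Omega^\ell)\) be defined over \(\Z\), as in \eqref{integral}. Put
\[
m_S:=\max\bigl(0,\ -\operatorname{ord}_{D_S}\omega-1\bigr).
\]
Let \(G\) be any graph on \([n]\) whose edges include the consecutive pairs and the pairs \(\{i,j\}\) such that \(\omega\) has a pole along \(D_{\{i,j\}}\). Choose any weighting. Define \(\mu_r\) and \(\Delta_r\) as in \ref{delta} from the numbers \(m_S\), with \(S\) essential. Let \(\Phi\) be the product of the primes \(p\leq\mu_\ell\) such that \(\omega\) is exact modulo \(p\).

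\begin{theorem}\label{main}
For \(0\leq k\leq\ell\) we have \([\omega]_k\in(\Phi/\Delta_{\ell-k})\,\overline{W}_k\). Consequently
\[
\int_K\omega\ \in\ \sum_{k=0}^\ell\frac{\Phi}{\Delta_{\ell-k}}\,\mzv_k.
\]
\end{theorem}

\begin{proof}
Take \(X\) from \ref{model}. Let \(A_X\) be the sum of the \(D'_S\) with \(S\) essential, and let \(B_X\) be the sum of those with \(S\) consecutive. Put \(E=\sum m_SD'_S\), summed over the essential sets. By \ref{model}(1), \ref{model}(2) and the choice of \(G\), the form \(\omega\) is a global section of \(C^\ell(E-B_X)\) on \(X\).

Let \(T\) be light and consecutive. The graph \(G[T]\) contains the path through the elements of \(T\) in order. A simple path between two vertices of a block stays in that block, so the blocks of \(G[T]\) are consecutive. By \ref{model}(3), \(\pi(D_T)\) lies in \(B_X\) and does not lie in \(A_X\). Hence \(\pi^*B_X\geq B\), and \(\pi^*E\) is supported on \(A\). Pullback of forms therefore gives compatible maps
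\[
\pi^{-1}C_X(-B_X)\to C_{\Mb}(-B),\qquad\pi^{-1}C_X(E-B_X)\to C_{\Mb}(\pi^*E-B),
\]
and the two complexes on \(\Mb\) agree on \(M^\delta\).

Pull back the class provided by \ref{reduction}. We obtain a class in \(H^\ell(\Mb,L_\lambda C(-B))\), with \(\lambda_j=\Delta_{\ell-j}\), whose image in \(H^\ell_{dR}(M^\delta_\Q,B)\) is \([\omega]\). By \ref{lattice}, \(\Delta_{\ell-k}[\omega]_k\) lies in \(\overline{W}_k\). For each prime \(p\) dividing \(\Phi\), the second part of \ref{reduction} shows in the same way that it lies in \(p\overline{W}_k\). So it lies in \(\Phi\overline{W}_k\). The last statement follows from \ref{evaluation}.
\end{proof}

\begin{corollary}
If all poles of \(\omega\) on \(\Mb\) have order at most \(m+1\), then \(\int_K\omega\in\sum_kd_m^{\,k-\ell}\mzv_k\).
\end{corollary}

\subsection{Examples}
We say that a weighting is \emph{concentrated at \(a\)} if the light sets with at least two elements are the proper subsets of \([n]\setminus a\) of that size. Such weightings are obtained by taking \(w_a\) close to \(1\) and the other \(w_i\) equal.

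\subsubsection*{First example}
Let \(\omega\) be a polynomial of degree at most \(m-\ell\) times \(dt_1\cdots dt_\ell\), where \(m\geq\ell\), and concentrate the weighting at \(n\). We can choose \(G\) so that it induces the cycle \(1,2,\dots,n-1\) on \([n-1]\). The only essential set is then \(\{1,n-1\}\), the hyperplane at infinity, and it has \(m_S\leq m\). The theorem gives the denominator
\[
d_m\,d_{\lfloor m/2\rfloor}\cdots d_{\lfloor m/\ell\rfloor}.
\]
On the other hand, for \(0=a_0<a_1<\dots<a_\ell\leq m\) we have
\[
\int_K\prod_it_i^{a_i-a_{i-1}-1}\,dt_i=\frac1{a_1\cdots a_\ell}.
\]
By the remark after \ref{delta}, our bound is the least common multiple of these denominators. So it is optimal for this class of forms, for all \(\ell\) and \(m\).

\subsubsection*{Second example}
We turn to the cellular integrals of \cite{Brown16}. Let \(\delta\) be the standard cyclic order on \([n]\), and let \(\sigma\) be a cyclic order such that no \(S\) with \(2\leq|S|\leq n-2\) is an interval for both. Let \(\omega_\sigma\) be the cell-form of \(\sigma\), whose poles bound the cell of \(\sigma\), and put
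\[
\omega_N=(\omega_\sigma/\omega_\delta)^N\omega_\sigma.
\]
Write \(e_\sigma(S)\) for the number of pairs in \(S\) that are adjacent in \(\sigma\). The order of \(\omega_\sigma\) along \(D_S\) is \(|S|-e_\sigma(S)-2\) \cite[\S2.1]{BCS10}. It follows that \(\omega_N\) is regular on \(M^\delta\) and that
\[
m_S\leq N\max(0,\varphi(S)),\qquad\varphi(S):=e_\sigma(S)-e_\delta(S).
\]
We can take for \(G\) the union of the two cycles \(\delta\) and \(\sigma\). Theorem \ref{main} now bounds the denominators of every such family by a finite computation. For \(n=5\) we have \(\varphi\leq1\), and we get \(d_N^2\), as in the proof of the irrationality of \(\zeta(2)\).

\begin{corollary}
Let \(n\geq6\) be even and let \(\sigma=(n,2,n-1,3,\dots,n/2,1,n/2+1)\). Then
\[
\int_K\omega_N\in\sum_kd_N^{\,k-\ell}\mzv_k.
\]
\end{corollary}

\begin{proof}
Write \(\sigma=(x_1,\dots,x_n)\) and concentrate the weighting at \(x_{n-1}\). The \(\sigma\)-edges that avoid this vertex are \(x_ix_{i+1}\) for \(i\leq n-3\), and \(x_nx_1\). The \(\delta\)-edges that avoid it are \(x_ix_{i+2}\) for \(i\leq n-4\), together with \(x_nx_{n-3}\) and \(x_nx_{n-2}\). We must show that \(\varphi(S)\leq1\) for \(S\) light and irreducible. This is clear for \(|S|=2\), so let \(|S|\geq3\).

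The set \(S\setminus x_n\) is connected. So it consists of \(q\) runs of successive \(x_i\), separated by \(q-1\) gaps of one vertex each. Each run contributes at most \(1\) to \(\varphi\), and each gap is crossed by one \(\delta\)-edge. Hence \(\varphi(S\setminus x_n)\leq1\). If \(x_n\in S\), then it has at least two neighbors in \(S\), of which at most one is a \(\sigma\)-neighbor. So adding it does not increase \(\varphi\).
\end{proof}

For \(n=6\) this is the denominator \(d_N^3\) for \(\zeta(3)\), although the inessential set \(\{1,2,6\}\) or \(\{2,4,6\}\) of a relabeled hexagon may have larger poles; for the order above, \(S=\{1,3,5\}\) has \(m_S=2N\). For larger \(n\) this is the family that Brown relates to linear forms in odd zeta values, and the denominator is the one of Vasilyev's conjecture.

\begin{corollary}\label{bz}
Let \(\sigma=(8,2,4,1,7,5,3,6)\). Then \([\omega_N]_5\in\overline{W}_5\), and
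\[
d_{2N}\,d_N^{\,4-k}\,[\omega_N]_k\in\overline{W}_k\qquad\text{for }0\leq k\leq4.
\]
\end{corollary}

\begin{proof}
Take nearly equal weights, so that light sets have at most four elements. An irreducible set of at most three elements has \(\varphi\leq1\). One with four elements has at least four edges, of which at most three belong to \(\sigma\). So it has \(\varphi\leq2\), with equality only for a four-cycle made of three \(\sigma\)-edges and one \(\delta\)-edge. The only such sets are \(\{4,1,7,5\}\) and its complement, and exactly one of the two is light. Hence \(\mu_1\leq2N\) and \(\mu_2\leq N\).
\end{proof}

These are the totally symmetric integrals of Brown and Zudilin \cite{BZ22}. They are combinations of \(2\zeta(5)+4\zeta(2)\zeta(3)\), \(\zeta(2)\) and \(1\), and the denominator \(d_{2N}d_N^2\) of the middle coefficient was observed there experimentally.

\subsubsection*{Third example}
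Suppose that, as a function of one marked point \(t\), the form \(\omega\) is proportional to
\[
\frac{(t-y_1)^a(t-y_2)^b}{(t-y_3)^{c+1}(t-y_4)^{e+1}}\,dt,\qquad a+b=c+e,\quad a,b,c,e\geq0.
\]
Cellular integrals with general parameters have this shape at each marked point, provided that the exponents there are nonnegative. Let \(a',b',c',e'\) be the integer parts of \(a/p,b/p,c/p,e/p\). The coefficient of \(dt\) is a \(p\)th power times a polynomial in \(t\) of degree \(2p-2+p(c'+e'-a'-b')\). If
\[
a'+b'>c'+e',
\]
then this degree is at most \(p-2\), so the polynomial has a primitive modulo \(p\) and \(\omega\) is exact modulo \(p\). All such primes \(p\leq\mu_\ell\) divide \(\Phi\). This is the kind of saving that Rhin and Viola obtain from a single hypergeometric transformation. Here it holds for every \(n\), and no group of transformations is needed.

\begin{remark}
The factor \(\Phi\) is squarefree, whereas the method of \cite{RV96} removes the squares of some primes. So Theorem \ref{main} does not supersede their bounds for the families that they treat.
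\end{remark}

We close with a formal version of what the experiments of \cite{BZ22} suggest for the rational term. It does not follow from our theorem.

\begin{conjecture}
In the situation of \ref{bz} there is an integer \(c>0\), independent of \(N\), such that \(c\,d_N^5\,[\omega_N]_0\in\overline{W}_0\).
\end{conjecture}

\begin{thebibliography}{99}
\bibitem{AKR10} T. Abbott, K. Kedlaya and D. Roe, Bounding Picard numbers of surfaces using \(p\)-adic cohomology, in \emph{Arithmetics, geometry, and coding theory}, S\'emin. Congr. 21, Soc. Math. France, 2010.
\bibitem{Alm14} J. Alm, Formal weights in Kontsevich's formality construction and multiple zeta values, arXiv preprint, October 2014.
\bibitem{AP17} J. Alm and D. Petersen, Brown's dihedral moduli space and freedom of the gravity operad, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017); arXiv:1509.09274.
\bibitem{BPP20} P. Banks, E. Panzer and B. Pym, Multiple zeta values in deformation quantization, \emph{Invent. Math.} 222 (2020), 79--159.
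\bibitem{BO78} P. Berthelot and A. Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.
\bibitem{Beukers79} F. Beukers, A note on the irrationality of \(\zeta(2)\) and \(\zeta(3)\), \emph{Bull. London Math. Soc.} 11 (1979), 268--272.
\bibitem{Brown09} F. Brown, Multiple zeta values and periods of moduli spaces \(\overline{\mathfrak{M}}_{0,n}\), \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 371--489.
\bibitem{Brown16} F. Brown, Irrationality proofs for zeta values, moduli spaces and dinner parties, \emph{Mosc. J. Comb. Number Theory} 6 (2016).
\bibitem{BCS10} F. Brown, S. Carr and L. Schneps, The algebra of cell-zeta values, \emph{Compos. Math.} 146 (2010); arXiv:0910.0122.
\bibitem{BD21} F. Brown and C. Dupont, Single-valued integration and superstring amplitudes in genus zero, \emph{Comm. Math. Phys.} 382 (2021).
\bibitem{BZ22} F. Brown and W. Zudilin, On cellular rational approximations to \(\zeta(5)\), arXiv:2210.03391, version of 2022.
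\bibitem{DP95} C. De Concini and C. Procesi, Wonderful models of subspace arrangements, \emph{Selecta Math.} 1 (1995), 459--494.
\bibitem{Deligne71} P. Deligne, Th\'eorie de Hodge II, \emph{Publ. Math. IH\'ES} 40 (1971), 5--57.
\bibitem{DV17} C. Dupont and B. Vallette, Brown's moduli spaces of curves and the gravity operad, \emph{Geom. Topol.} 21 (2017); arXiv:1509.08840.
\bibitem{Goncharov01} A. Goncharov, Multiple polylogarithms and mixed Tate motives, arXiv:math/0103059.
\bibitem{GM04} A. Goncharov and Yu. Manin, Multiple \(\zeta\)-motives and moduli spaces \(\overline{\mathcal{M}}_{0,n}\), \emph{Compos. Math.} 140 (2004), 1--14.
\bibitem{Hartshorne66} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer, 1966.
\bibitem{Hassett03} B. Hassett, Moduli spaces of weighted pointed stable curves, \emph{Adv. Math.} 173 (2003), 316--352.
\bibitem{KR07} C. Krattenthaler and T. Rivoal, Hyperg\'eom\'etrie et fonction z\^eta de Riemann, \emph{Mem. Amer. Math. Soc.} 186 (2007), no. 875.
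\bibitem{RV96} G. Rhin and C. Viola, On a permutation group related to \(\zeta(2)\), \emph{Acta Arith.} 77 (1996), 23--56.
\bibitem{RV01} G. Rhin and C. Viola, The group structure for \(\zeta(3)\), \emph{Acta Arith.} 97 (2001), 269--293.
\bibitem{ST09} P. Salvatore and R. Tauraso, The operad Lie is free, \emph{J. Pure Appl. Algebra} 213 (2009), 224--230.
\bibitem{Zudilin03} W. Zudilin, Well-poised hypergeometric service for diophantine problems of zeta values, \emph{J. Th\'eor. Nombres Bordeaux} 15 (2003), 593--626.
\end{thebibliography}

\end{document}
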